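\documentclass[journal,12pt,onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{alg}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MI}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\SL}{\mathcal{S}_L}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\Gam}{\boldsymbol{\Gamma}}
\newcommand{\Perm}{\boldsymbol{\Pi}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\clip}{clip}

\begin{document}

\title{Shuffled Multivariate Regression in Polynomial Time: Database Matching Under an Unknown Linear Dependence}
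\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linking two databases is well understood when the joint law of matching rows is known. Much less is known for shuffled multivariate regression, $\mb Y=\Perm(\mb X\mb B+\sigma\mb W)$, where both the permutation $\Perm$ and the matrix $\mb B$ are unknown. Efficient methods have been limited to special cases, such as vanishing noise, mostly unpermuted rows, or a scaled rotation $\mb B$. This paper considers $n$ pairs of jointly Gaussian rows with $p$ and $m$ attributes and an arbitrary unknown, well-conditioned covariance. Let $\MI$ be the mutual information of a matching pair. Suppose that $pm\le\kappa\MI^2$ for a constant $\kappa$, and that $p+m$ is at most a small constant times $n$. We give a seedless algorithm with running time $n^{O(\kappa\log\kappa)}$ that matches almost all rows when $\MI\ge(1+\epsilon)\ln n$, and all rows when $\MI\ge(2+\epsilon)\ln n$. Neither constant can be improved, even with a known covariance and unlimited computation. The algorithm first learns the covariance from permutation-invariant histograms and then matches the rows. A low-degree bound indicates that the dependence of the running time on $\kappa$ is inherent.
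\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{wo} organizations that hold data on the same people rarely record the same attributes. When identifiers are removed, the rows of one release may still be linked to those of the other through the statistical dependence between the attributes. This is a threat to privacy~\cite{ns} and also the basis of record linkage. In both settings the dependence is seldom known in advance, and the usual way to estimate it requires rows that are already linked.

The information theory of database matching mostly assumes that the dependence is known~\cite{cmk,sge,dck,knw}. For Gaussian attributes, Dai \emph{et al.}~\cite{dck} showed that a linear assignment recovers all $n$ rows once the mutual information $\MI$ of a matching pair exceeds $2\ln n$, and that almost all rows can be recovered once it exceeds $\ln n$. Bakirtas and Erkip~\cite{be} let the columns of a discrete database undergo unknown deletions and replications. Their scheme has two phases. It first infers what happened to the columns, using a few matched rows (\emph{seeds}) and features that do not depend on the row order, such as histograms. It then matches the rows as though the column pattern had been given, and so meets a genie-aided converse.

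When the columns undergo an unknown linear map, the problem is called \emph{shuffled regression} or \emph{unlabeled sensing}. With one response, recovery requires a signal-to-noise ratio (SNR) polynomial in $n$, and least squares is NP-hard~\cite{pwc,lwx}. Zhang \emph{et al.}~\cite{zsl} showed that many responses can lower the required SNR to a constant, but their estimator for unknown $\mb B$ searches over all permutations. The known efficient methods need further assumptions. The sorting method of Pananjady \emph{et al.}~\cite{pwc2} is exact without noise. The estimators of Slawski \emph{et al.}~\cite{sbl} and of Zhang and Li~\cite{zl} need many rows to be unpermuted. The spectral method of Liu and Scaglione~\cite{ls} aligns covariances estimated from abundant response vectors. Li~\cite{li} and Gong \emph{et al.}~\cite{gwx} studied the detection of a hidden linear dependence. If $\mb B$ is a multiple of a square orthogonal matrix, one obtains Procrustes matching~\cite{wwxy}. For that case Niu \emph{et al.}~\cite{nsx} gave an efficient algorithm above a fixed correlation in at least polylogarithmic dimension, and Huang \emph{et al.}~\cite{hjll} reached every fixed correlation for the related random geometric graphs. Both works concern isotropic point clouds related by an isometry. To the best of our knowledge, it has remained open whether an arbitrary permutation can be recovered in polynomial time at constant SNR when $\mb B$ is a general unknown matrix.

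In this paper we answer this question affirmatively whenever the number of informative directions is proportional to the number of attributes. The matrix $\mb B$ may be rectangular and rank deficient, with unknown singular values. The covariances of the predictors and of the noise may be unknown as well. The algorithm attains the thresholds of the known-covariance problem with their exact constants. For example, with isotropic predictors and unit noise, exact recovery is achieved as soon as $\ln\det(\mb I+\mb B^\top\mb B)\ge(4+\epsilon)\ln n$.

We follow the two-phase plan of~\cite{be}. A constant number of seeds sorts the rows of each database into bins, and for each bin we record the second moment of its rows. These matrix-valued histograms do not depend on the row order. We combine them into a linear operator whose top eigenvector is the cross-covariance of the two databases. The bins are paired through an \emph{odd} kernel, which cancels the unknown marginal covariances. The seeds are found by exhaustive search, and a uniform likelihood bound shows that wrong guesses do no harm.

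Enumerating constantly many seeds is an idea of Ding and Li~\cite{dl} for Wigner matrices, and eigenvectors of Kronecker products were used for graph alignment by Feizi \emph{et al.}~\cite{feizi}. Our noise bound rests on inequalities of Pisier~\cite{pisier86} and of Haagerup and Thorbj{\o}rnsen~\cite{ht}. The analysis of the last assignment step, and the converse, adapt arguments of~\cite{dck}.

We also examine what happens when informative directions are scarce. Exhaustive search still succeeds over a wide range of parameters, while low-degree polynomials cannot even detect the dependence.

\subsection{Paper Organization}
Section~\ref{sec:form} sets up the model and collects the tools. Section~\ref{sec:main} states and proves the main theorem. Section~\ref{sec:ext} varies the assumptions, and Section~\ref{sec:conc} lists what remains open. The longer proofs are in the appendices.

\subsection{Notations}
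\begin{itemize}
\item $[n]=\{1,\dots,n\}$. Matrices are bold, and logarithms are natural.
\item $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ are the Euclidean, operator and Frobenius norms. For a random matrix, $\|\cdot\|_q=(\E\|\cdot\|^q)^{1/q}$.
\item For symmetric $\mb A$ and $\mb A'$, we identify $\mb A\otimes\mb A'$ with the map $\mb R\mapsto\mb A\mb R\mb A'$. The map $\mb R\mapsto\langle\mb C,\mb R\rangle\mb C$ is written $\mathcal P_{\mb C}$.
\item $\varphi_{\mb S}$ is the density of $N(0,\mb S)$.
\item $c$ is an absolute constant that may change between occurrences. Numbered constants $c_0,c_1,c_2$ are absolute and fixed.
\item ``W.h.p.'' means with probability tending to one as $n\to\infty$.
\item Running times count real arithmetic operations. A symmetric eigendecomposition is treated as a cubic-time primitive.
\end{itemize}

\section{Problem Formulation \& Preliminaries}\label{sec:form}

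\subsection{Problem Formulation}

\begin{defn}[\textbf{Correlated Gaussian Databases}]
Let $d=p+m$, let $\pi^*$ be a permutation of $[n]$, and let
\[
\Sig=\begin{pmatrix}\Sig_x&\mb C\\ \mb C^\top&\Sig_y\end{pmatrix}\succ0,\qquad \mb C\in\R^{p\times m}.
\]
The databases $\mb X\in\R^{n\times p}$ and $\mb Y\in\R^{n\times m}$ have rows $x_i$ and $y_j$ such that the pairs $(x_i,y_{\pi^*(i)})$ are i.i.d.\ $N(0,\Sig)$. Only $\mb X$ and $\mb Y$ are observed. The quantities $p,m,\Sig$ may depend on $n$.
\end{defn}

The canonical correlations $\rho_l$ are the singular values of $\Sig_x^{-1/2}\mb C\Sig_y^{-1/2}$. The mutual information of a matching pair is
\[
\MI=-\frac12\sum_l\ln(1-\rho_l^2).
\]

\begin{defn}[\textbf{Shuffled Multivariate Regression}]
This is the model $\mb Y=\Perm(\mb X\mb B+\sigma\mb W)$, where $\Perm$ is a permutation matrix and $\mb X,\mb W$ are independent with i.i.d.\ $N(0,1)$ entries. For $\sigma>0$ it is the case $\Sig_x=\mb I$, $\mb C=\mb B$, $\Sig_y=\mb B^\top\mb B+\sigma^2\mb I$, and
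$\MI=\frac12\ln\det(\mb I+\mb B^\top\mb B/\sigma^2)$.
\end{defn}

\begin{defn}[\textbf{Admissible Covariance}]
For $L\ge2$, let $\SL$ be the set of symmetric $d\times d$ matrices with spectrum in $[1/L,L]$. For $\kappa\ge2$, we call $\Sig$ \emph{$(L,\kappa)$-admissible} if $\Sig\in\SL$ and $pm\le\kappa\MI^2$.
\end{defn}

For instance, if $m\le p$ and a fixed fraction of the $m$ canonical correlations is bounded away from zero, then $\kappa$ can be taken of order $p/m$.

\begin{defn}[\textbf{Exact and Almost Exact Recovery}]
An estimator $\hat\pi$ achieves \emph{exact recovery} if $\hat\pi=\pi^*$ w.h.p. It achieves \emph{almost exact recovery} if the fraction of $i$ with $\hat\pi(i)\ne\pi^*(i)$ tends to zero in probability.
\end{defn}

Our guarantees hold however ties are broken, and the scheme does not use the order of the rows of $\mb Y$. In the analysis we therefore take $\pi^*=\id$. We write $k(\pi)$ for the number of points that $\pi$ moves, and put
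\[
\LL(\mb S,\pi)=\sum_{i=1}^n\ln\varphi_{\mb S}(x_i,y_{\pi(i)}),\qquad D_\pi=\LL(\Sig,\pi)-\LL(\Sig,\id).
\]
If $(\mb S^{-1})_{12}$ is the upper right $p\times m$ block of $\mb S^{-1}$, then
\begin{equation}\label{eq:lap}
\LL(\mb S,\pi)-\LL(\mb S,\id)=-\sum_i x_i^\top(\mb S^{-1})_{12}\,(y_{\pi(i)}-y_i).
\end{equation}
Hence $\LL(\mb S,\cdot)$ is maximized by a linear assignment, in $O(n^3)$ time when $d\le n$.

\subsection{Preliminaries}

\begin{lem}[\textbf{Consequences of Admissibility}]\label{lem:adm}
If $\Sig$ is $(L,\kappa)$-admissible, then
\[
\MI\le L\min\{p,m\},\qquad d\le2\kappa L\MI,\qquad \|\mb C\|_F^2\ge2L^{-4}\MI .
\]
The first inequality needs only $\Sig\in\SL$.
\end{lem}
\begin{proof}
Since $\Sig\succeq L^{-2}\mathrm{diag}(\Sig_x,\Sig_y)$, we have $1-\rho_l^2\ge1-\rho_l\ge L^{-2}$. Thus $\MI\le\min\{p,m\}\ln L$. It follows that $\max\{p,m\}=pm/\min\{p,m\}\le\kappa L\MI$. Finally, $2\MI\le\sum_l\rho_l^2/(1-\rho_l^2)\le L^2\sum_l\rho_l^2\le L^4\|\mb C\|_F^2$.
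\end{proof}

\begin{lem}[\textbf{Pisier's Inequality} {\cite[Theorem 2.2]{pisier86}}]\label{lem:pisier}
Let $g$ be a centered Gaussian vector, $g'$ an independent copy, and $F$ a matrix-valued polynomial. For $q\ge1$,
\[
\|F(g)-\E F(g)\|_q\le\frac\pi2\,\|\mathrm DF(g)[g']\|_q ,
\]
where $\mathrm DF(g)[g']$ is the derivative of $F$ at $g$ in the direction $g'$.
\end{lem}

\begin{lem}[\textbf{Sums of Kronecker Products} \cite{ht,pisier14}]\label{lem:ht}
Let $\mb A_1,\dots,\mb A_J$ be real symmetric $s\times s$ matrices. Let $\Gam_1,\dots,\Gam_J$ be independent $r\times r$ matrices with i.i.d.\ $N(0,1)$ entries. For $q\ge1$,
\[
\Big\|\sum_j\Gam_j\otimes\mb A_j\Big\|_q\le c\Big(\sum_j\|\mb A_j\|^2\Big)^{1/2}\big(\sqrt r+\sqrt{\ln s}+\sqrt q\big).
\]
\end{lem}
The bound for $q=1$ and complex Gaussian entries is the corollary of the Haagerup--Thorbj{\o}rnsen moment inequality stated in~\cite{pisier14}, where it has the smaller factor $\|\sum_j\mb A_j^2\|^{1/2}$. Taking real parts gives the real case. Gaussian concentration gives all $q$, since the norm is $(\sum_j\|\mb A_j\|^2)^{1/2}$-Lipschitz in $(\Gam_j)_j$.

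\begin{lem}[\textbf{Weighted Sample Covariance}]\label{lem:cov}
Let $z_1,\dots,z_N\in\R^d$ be i.i.d.\ $N(0,\Sig)$ with $\|\Sig\|\le L$. Let $|\psi|\le1$ and $\Pr(\psi(z_1)\ne0)\le\delta\le1$. With probability at least $1-2e^{-t}$,
\[
\Big\|\sum_i\psi(z_i)z_iz_i^\top-N\,\E\psi(z_1)z_1z_1^\top\Big\|\le cL\big(\delta^{1/4}\sqrt{N(d+t)}+d+t\big).
\]
\end{lem}
\begin{proof}
For a unit vector $w$ and an integer $j\ge2$, the Cauchy--Schwarz inequality gives
\[
\E|\psi(z_1)\langle w,z_1\rangle^2|^j\le\sqrt\delta\,L^j\sqrt{(4j-1)!!}\le\sqrt\delta\,j!\,(4L)^j .
\]
Apply Bernstein's inequality~\cite[Theorem 2.10]{blm}, and take a union bound over a $1/4$-net of the sphere with at most $9^d$ points.
\end{proof}

We also use the standard fact~\cite{vershynin} that an $N\times r$ matrix with i.i.d.\ $N(0,\mb S)$ rows, $\|\mb S\|\le L$, satisfies
\begin{equation}\label{eq:gauss}
\Pr\big(\|\cdot\|>\sqrt L(\sqrt N+\sqrt r+t)\big)\le e^{-t^2/2}.
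\end{equation}

\begin{lem}[\textbf{Bhattacharyya Bound} \cite{dck}]\label{lem:bha}
For every $\pi$, we have $\E e^{D_\pi/2}\le e^{-k(\pi)\MI/2}$.
\end{lem}
\begin{proof}
In canonical coordinates, $D_\pi$ is a sum over $l$ of independent terms $\frac{\rho}{1-\rho^2}\,u^\top(\mb P-\mb I)v$. Here $\rho=\rho_l$, $\mb P$ is the matrix of $\pi$, and $u,v\in\R^n$ are standard Gaussian with coordinatewise correlation $\rho$. Integrating over $v$ and then $u$ shows that such a term contributes the factor
\[
\det\Big(\mb I+\frac{\rho^2}{4(1-\rho^2)}\mb M\Big)^{-1/2},\qquad \mb M=2\mb I-\mb P-\mb P^\top .
\]
The eigenvalues of $\mb M$ lie in $[0,4]$ and sum to $2k(\pi)$. By concavity of the logarithm, the factor is at most $(1-\rho^2)^{k(\pi)/4}$.
\end{proof}

\section{Matching Thresholds for an Unknown Covariance}\label{sec:main}

We first state the result. Its achievability part is proved in three steps: \emph{i)} estimating the cross-covariance from seeds, \emph{ii)} removing the need for seeds, and \emph{iii)} matching the rows. The converse comes last.

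\begin{thm}[\textbf{Efficient Matching at the Known-Covariance Thresholds}]\label{thm:main}
Fix $L\ge2$, $\kappa\ge2$ and $\epsilon\in(0,1]$. There is an integer $K\le cL^{12}\kappa\ln(\kappa L/\epsilon)$ with the following property. Suppose that $\Sig$ is $(L,\kappa)$-admissible and $p+m\le4^{-K}n$. Then Algorithm~\ref{alg:match}, which is given only $\mb X,\mb Y,L,\kappa,\epsilon$, runs in time $n^{K+O(1)}$, and for every $\pi^*$:
\begin{enumerate}
\item[(a)] it achieves almost exact recovery if $\MI\ge(1+\epsilon)\ln n$;
\item[(b)] it achieves exact recovery if $\MI\ge(2+\epsilon)\ln n$.
\end{enumerate}
Conversely, let $\pi^*$ be uniform and let $\Sig\succ0$ be arbitrary and known. Then for every estimator:
\begin{enumerate}
\item[(c)] the expected fraction of mismatched rows is at least $\epsilon-o(1)$ if $\MI\le(1-\epsilon)\ln n$;
\item[(d)] the probability that $\hat\pi=\pi^*$ tends to zero if $\MI\le(2-\epsilon)\ln n$.
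\end{enumerate}
\end{thm}

\begin{cor}[\textbf{Shuffled Regression at Constant SNR}]\label{cor:reg}
Fix $\alpha,\epsilon\in(0,1]$ and $\beta\ge1$. Consider shuffled multivariate regression with $\sigma=1$, $p+m=o(n)$, and any unknown $\mb B$ with $\|\mb B\|\le\beta$ and $\|\mb B\|_F^2\ge\alpha\sqrt{pm}$. Every permutation is recovered exactly, w.h.p.\ and in polynomial time, if
\[
\ln\det(\mb I+\mb B^\top\mb B)\ge(4+\epsilon)\ln n .
\]
If the left side is at most $(4-\epsilon)\ln n$, exact recovery of a uniform permutation is impossible even when $\mb B$ is known. For almost exact recovery the same holds with $2$ in place of $4$.
\end{cor}
\begin{proof}
We have $\Sig=\mb T^\top\mb T$ with $\mb T=\left(\begin{smallmatrix}\mb I&\mb B\\0&\mb I\end{smallmatrix}\right)$, and $\|\mb T^{\pm1}\|\le1+\beta$. Also $2\MI\ge\|\mb B\|_F^2/(1+\beta^2)$. Apply Theorem~\ref{thm:main} with $L=(1+\beta)^2$, $\kappa=4(1+\beta^2)^2/\alpha^2$ and $\epsilon/2$.
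\end{proof}

In Sections~\ref{sub:seed}--\ref{sub:ach} we assume the hypotheses of part (a). By Lemma~\ref{lem:adm}, both $p$ and $m$ then tend to infinity. The parameters of the scheme are
\begin{equation}\label{eq:par}
\theta=\frac1{L^6\sqrt\kappa},\qquad \eta=\frac{c_0\epsilon^3}{\kappa^3L^{16}},\qquad K=\Big\lceil\frac{c_1}{\theta^2}\ln\frac L{\theta\eta}\Big\rceil ,
\end{equation}
where $c_0$ is small and $c_1$ is large.

\subsection{Cross-Covariance Estimation Using Seeds}\label{sub:seed}

Suppose for now that the partners of $x_1,\dots,x_K$ are known. Each remaining row receives a label in $\{\pm1\}^K$ that records the signs of its inner products with the seeds. Labels of matching rows are only weakly correlated, and a bin contains a constant fraction of all rows, so labels alone do not identify any match. They serve to decide which bins to compare. For this we use the kernel
\[
\Lambda(a,b)=\begin{cases}\sgn\langle a,b\rangle,&|\langle a,b\rangle|\ge\theta K/2,\\0,&\text{otherwise},\end{cases}
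\]
which is odd in each argument.

\begin{alg}[\textbf{Seeded Cross-Covariance Estimation}]\label{alg:est}
The input is $\mb X$, $\mb Y$ and distinct indices $j_1,\dots,j_K$. Let $N=n-K$.
\begin{enumerate}
\item For $i>K$, set $a_i=(\sgn\langle x_s,x_i\rangle)_{s\in[K]}$. For $j\notin\{j_1,\dots,j_K\}$, set $b_j=(\sgn\langle y_{j_s},y_j\rangle)_{s\in[K]}$.
\item Form the histograms
\[
\mb H^X_a=\sum_{i:\,a_i=a}x_ix_i^\top,\qquad \mb H^Y_b=\sum_{j:\,b_j=b}y_jy_j^\top .
\]
\item Form the self-adjoint operator on $\R^{p\times m}$
\[
\T=\frac1N\sum_{a,b}\Lambda(a,b)\,\mb H^X_a\otimes\mb H^Y_b .
\]
\item Let $\lambda$ be the largest eigenvalue of $\T$, with eigenvector $\mb R$ of unit Frobenius norm. Output $\hat{\mb C}=\sqrt{\max\{\lambda,0\}}\;\mb R$.
\end{enumerate}
\end{alg}

The operator $\T$ is a sum over all pairs of rows. A non-matching pair contributes zero on average, because $\Lambda$ is odd and $xx^\top$ is even. A matching pair contributes approximately $\mathcal P_{\mb C}$. Few non-matching pairs have $\Lambda\neq0$, which keeps their fluctuations small.

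\begin{lem}[\textbf{Seeded Cross-Covariance Estimation}]\label{lem:est}
If $j_s=\pi^*(s)$ for all $s\in[K]$, then w.h.p.
\[
\min\{\|\hat{\mb C}-\mb C\|_F,\ \|\hat{\mb C}+\mb C\|_F\}\le\eta\sqrt d .
\]
\end{lem}
\begin{proof}
See Appendix~\ref{app:est}.
\end{proof}

\subsection{Removing the Seeds}\label{sub:ver}

There are at most $n^K$ choices of $(j_1,\dots,j_K)$, so all of them can be tried. A wrong choice yields a covariance estimate about which we know nothing. The next lemma shows that no covariance can give a high likelihood to a permutation with many errors.

\begin{lem}[\textbf{Uniform Likelihood Bound}]\label{lem:ver}
Let $\mathcal N$ be a deterministic finite set of positive definite matrices, and let $\MI\to\infty$. Then w.h.p., for all $\mb S\in\mathcal N$ and all $\pi$,
\[
\LL(\mb S,\pi)-\LL(\Sig,\id)\le-k(\pi)(\MI-\ln n)+4\ln|\mathcal N|+8n+n\MI^{3/4}.
\]
\end{lem}
\begin{proof}
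See Appendix~\ref{app:ver}.
\end{proof}

To pass from a finite set to all of $\SL$, let $\mb Z_\pi$ be the matrix with rows $(x_i,y_{\pi(i)})$. If $\|\mb X\|^2,\|\mb Y\|^2\le2Ln$, then $\|\mb Z_\pi^\top\mb Z_\pi\|_F\le4Ln\sqrt d$ for every $\pi$. On the convex set $\SL$, the maps $\ln\det\mb S$ and $\mb S^{-1}$ are Lipschitz in Frobenius norm with constants $L\sqrt d$ and $L^2$. Therefore
\begin{equation}\label{eq:lip}
|\LL(\mb S,\pi)-\LL(\mb S',\pi)|\le3L^3n\sqrt d\,\|\mb S-\mb S'\|_F,\qquad\mb S,\mb S'\in\SL .
\end{equation}
By the usual volume bound, for $r\le L\sqrt d$ the set $\SL$ contains an $r$-net in Frobenius norm with at most $(3L\sqrt d/r)^{d^2}$ points.

\subsection{Row Matching Scheme and Achievability}\label{sub:ach}

For symmetric $\mb S$, let $\clip(\mb S)$ be obtained by moving each eigenvalue to the nearest point of $[1/L,L]$. This is the Frobenius projection onto $\SL$. By Weyl's inequality, it also satisfies $\|\clip(\mb S)-\Sig\|\le2\|\mb S-\Sig\|$.

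\begin{alg}[\textbf{Seedless Matching Scheme}]\label{alg:match}\mbox{}
\begin{enumerate}
\item For each tuple $(j_1,\dots,j_K)$, run Algorithm~\ref{alg:est}. For each sign, form the candidate
\[
\mb S=\clip\begin{pmatrix}\mb X^\top\mb X/n&\pm\hat{\mb C}\\ \pm\hat{\mb C}^\top&\mb Y^\top\mb Y/n\end{pmatrix}.
\]
\item For each candidate, maximize $\LL(\mb S,\cdot)$. Let $(\mb S_0,\pi_0)$ be the pair with the largest value.
\item Set $\mb S_1=\clip(\mb Z_{\pi_0}^\top\mb Z_{\pi_0}/n)$.
\item Output a maximizer $\hat\pi$ of $\LL(\mb S_1,\cdot)$.
\end{enumerate}
\end{alg}

Each tuple costs an eigendecomposition of order $pm\le n^2$ and two assignments. The total time is thus $n^{K+O(1)}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
All statements below hold w.h.p.\ for large $n$. By Lemma~\ref{lem:cov} with $\psi\equiv1$ and $t=d$,
\begin{equation}\label{eq:sc}
\|\mb Z_{\id}^\top\mb Z_{\id}/n-\Sig\|\le cL\sqrt{d/n}\le cL2^{-K}\le\eta .
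\end{equation}
In particular, \eqref{eq:lip} applies.

\emph{Steps 1 and 2 leave few errors.} By Lemma~\ref{lem:est} and~\eqref{eq:sc}, some candidate $\mb S_*$ satisfies $\|\mb S_*-\Sig\|_F\le2\eta\sqrt d$. Hence
\[
\LL(\mb S_0,\pi_0)\ge\LL(\mb S_*,\id)\ge\LL(\Sig,\id)-6L^3\eta nd .
\]
Replace $\mb S_0$ by the nearest point of a fixed $\eta\sqrt d$-net of $\SL$. By~\eqref{eq:lip} and Lemma~\ref{lem:ver},
\[
k(\pi_0)(\MI-\ln n)\le9L^3\eta nd+4d^2\ln(3L/\eta)+8n+n\MI^{3/4}\le11L^3\eta nd .
\]
The last step uses $d\le4^{-K}n$, $\MI\le Ld$ and $d\to\infty$. Since $\MI-\ln n\ge\epsilon\MI/2\ge\epsilon d/(4\kappa L)$, we obtain
\[
k(\pi_0)\le\zeta n,\qquad\zeta=\frac{44\kappa L^4\eta}\epsilon=\frac{44c_0\epsilon^2}{\kappa^2L^{12}} .
\]

\emph{Step 3 is accurate in operator norm.} For $E\subseteq[n]$, let $\mb X_E$ and $\mb Y_E$ consist of the rows indexed by $E$. There are at most $(e/\zeta)^{\lceil\zeta n\rceil}$ sets of size $\lceil\zeta n\rceil$. Apply~\eqref{eq:gauss} to each with $t^2=4\lceil\zeta n\rceil\ln(e/\zeta)$, and note that $d\le\zeta n$. This gives
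\[
\|\mb X_E\|^2,\ \|\mb Y_E\|^2\le cL\zeta\ln(e/\zeta)\,n\le cL\sqrt\zeta\,n\qquad\text{for all }|E|\le\zeta n .
\]
Let $E$ be the set of points moved by $\pi_0$. The matrices $\mb Z_{\pi_0}^\top\mb Z_{\pi_0}$ and $\mb Z_\id^\top\mb Z_\id$ differ only in their off-diagonal blocks, by $\sum_{i\in E}x_i(y_{\pi_0(i)}-y_i)^\top$. As $\pi_0(E)=E$, this has norm at most $2\|\mb X_E\|\|\mb Y_E\|$. With~\eqref{eq:sc} we get $\|\mb S_1-\Sig\|\le cL\sqrt\zeta$, and so
\[
\|\mb S_1^{-1}-\Sig^{-1}\|\le cL^3\sqrt\zeta .
\]

\emph{Step 4 nearly maximizes the true likelihood.} By~\eqref{eq:gauss} and $\ln n\le\MI\le Ld$, every row of $\mb X$ and $\mb Y$ has squared norm at most $L(\sqrt d+2\sqrt{\ln n})^2\le9L^2d$. Then~\eqref{eq:lap} and Lemma~\ref{lem:adm} give, for all $\pi$,
\[
|\LL(\mb S_1,\pi)-\LL(\mb S_1,\id)-D_\pi|\le cL^5\sqrt\zeta\,k(\pi)d\le c\kappa L^6\sqrt\zeta\,k(\pi)\MI\le\frac\epsilon4k(\pi)\MI ,
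\]
provided $c_0$ is small enough. Because $\LL(\mb S_1,\hat\pi)\ge\LL(\mb S_1,\id)$,
\begin{equation}\label{eq:near}
D_{\hat\pi}\ge-\frac\epsilon4k(\hat\pi)\MI .
\end{equation}

For (a), combine~\eqref{eq:near} with Lemma~\ref{lem:ver} for $\mathcal N=\{\Sig\}$. This yields $\frac\epsilon4k(\hat\pi)\MI\le8n+n\MI^{3/4}$, so $k(\hat\pi)=o(n)$.

For (b), at most $n^k$ permutations move exactly $k$ points. By Markov's inequality and Lemma~\ref{lem:bha}, the probability that some $\pi\ne\id$ satisfies $D_\pi\ge-\epsilon k(\pi)\MI/4$ is at most
\[
\sum_{k\ge2}n^ke^{-k(1-\epsilon/4)\MI/2}\le\sum_{k\ge2}n^{-k\epsilon/8}\to0 .
\]
Here we used $(1-\epsilon/4)(1+\epsilon/2)\ge1+\epsilon/8$. By~\eqref{eq:near}, $\hat\pi=\id$ w.h.p.
\end{proof}

\subsection{Converse}

We now reveal $\Sig$ to the estimator. Part (c) is Fano's inequality, as in~\cite{sge,be}. Part (d) carries the second moment argument of~\cite{dck}, which treats equal canonical correlations, over to arbitrary ones.

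\begin{proof}[Proof of Theorem~\ref{thm:main}(c) and (d)]
Since $\mb X$ is independent of $\pi^*$,
\[
I(\pi^*;\mb X,\mb Y)\le h(\mb Y)-h(\mb Y\mid\mb X,\pi^*)=n\MI .
\]
Given $\hat\pi$, one can describe $\pi^*$ by the set of mismatched rows and their partners. If $\bar k$ is the expected size of that set, then $\ln n!\le n\MI+n\ln2+\bar k\ln n$. This proves (c).

For (d) we may assume $\MI>0$. The optimal estimator maximizes $\LL(\Sig,\cdot)$. It therefore suffices to show that w.h.p.\ some transposition $\tau$ has $D_\tau>0$.

Take $\tau=(1\,2)$. Let $u_l$ and $v_l$ be the canonical coordinates of $(x_1-x_2)/\sqrt2$ and $(y_1-y_2)/\sqrt2$. Then
\[
D_\tau=-2\sum_l\frac{\rho_l}{1-\rho_l^2}u_lv_l .
\]
Multiplying the law of $(u,v)$ by $e^{D_\tau/2+\MI}$ gives a probability law $\widetilde{\Pr}$ under which the $u_l$ and $v_l$ are independent $N(0,1-\rho_l^2)$. Under this law $D_\tau$ is symmetric, has no atom, and has variance $4\sum_l\rho_l^2\le8\MI$. By Chebyshev's inequality, $\widetilde{\Pr}(0<D_\tau\le4\sqrt\MI)\ge1/4$. Hence
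\[
P_1:=\Pr(D_\tau>0)\ge\tfrac14e^{-\MI-2\sqrt\MI}.
\]
Disjoint transpositions give independent events. If $\tau\ne\tau'$ share a point, they differ by a $3$-cycle. Lemma~\ref{lem:bha}, after relabeling by $\tau$, then gives
\[
\Pr(D_\tau>0,\ D_{\tau'}>0)\le\E e^{(D_\tau+D_{\tau'})/2}\le e^{-3\MI/2}.
\]
By Chebyshev's inequality, the probability that no transposition has $D_\tau>0$ is at most
\[
\frac1{\binom n2P_1}+\frac{n^3e^{-3\MI/2}}{\binom n2^2P_1^2}
\le c\Big(\frac{e^{\MI+2\sqrt\MI}}{n^2}+\frac{e^{\MI/2+4\sqrt\MI}}n\Big).
\]
This tends to zero when $\MI\le(2-\epsilon)\ln n$.
\end{proof}

\section{Extensions}\label{sec:ext}

Admissibility has two parts, a bound on the spectrum and a bound on $pm/\MI^2$. We discuss them in turn.

\subsection{What If the Noise Is Small?}

A small $\sigma$ can make $\Sig$ ill conditioned. This can be repaired by adding noise, at the price of a constant factor in the threshold. In the next statement, $\|\mb B\|_F^2$ is the stable rank of $\mb B$ when $\|\mb B\|=1$.

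\begin{cor}[\textbf{Shuffled Regression at High SNR}]
Fix $\alpha\in(0,1]$. Let $p+m=o(n)$, $\|\mb B\|\le1$ and $0\le\sigma\le1$, with $\mb B$ and $\sigma$ unknown. If $\|\mb B\|_F^2\ge\max\{\alpha\sqrt{pm},\,13\ln n\}$, then a randomized polynomial-time algorithm achieves exact recovery.
\end{cor}
\begin{proof}
Add independent $N(0,1)$ noise to every entry of $\mb Y$. The noise variance then lies in $[1,2]$. As in Corollary~\ref{cor:reg}, the new covariance lies in $\mathcal S_6$, and the new mutual information is at least $\|\mb B\|_F^2/6$. Apply Theorem~\ref{thm:main}(b) with $\kappa=36/\alpha^2$ and $\epsilon=1/6$.
\end{proof}

\subsection{What If $\kappa$ Is Unbounded?}

If computation is unlimited, a bound on $\kappa$ is not needed.

\begin{prop}[\textbf{Exhaustive Search}]\label{prop:ml}
Let $\Sig\in\SL$ for a fixed $L$. Suppose that $\MI\ge(1+\epsilon)\ln n$ and $d^2\ln d=o(n\MI)$. Then any maximizer of $\LL(\mb S,\pi)$ over $\mb S\in\SL$ and all $\pi$ achieves almost exact recovery.
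\end{prop}
\begin{proof}
Since $\MI\le Ld$, we have $d=o(n)$, so~\eqref{eq:lip} holds w.h.p. Apply Lemma~\ref{lem:ver} to a $d^{-1/2}$-net of $\SL$. The maximizer then satisfies
\[
k(\hat\pi)(\MI-\ln n)\le4d^2\ln(3Ld)+(3L^3+8)n+n\MI^{3/4}=o(n\MI).\qedhere
\]
\end{proof}

For efficient algorithms the picture appears to be different. Let $m\le p$ and $\rho\in(0,1)$. Under $\mathbb P$, let
\[
\mb Y=\Perm\big(\rho\mb X\mb Q+\sqrt{1-\rho^2}\,\mb W\big),
\]
where $\Perm$ is uniform and $\mb Q$ is an independent uniform $p\times m$ matrix with orthonormal columns. Under $\mathbb P_0$, let $\mb X$ and $\mb Y$ be independent standard Gaussian matrices.

\begin{prop}[\textbf{Low-Degree Bound}]\label{prop:ld}
Let $\kappa=pm/\MI^2$ and $D\le\min\{4m,\kappa/66\}$. Every polynomial $f(\mb X,\mb Y)$ of degree at most $D$ with $\E_0f=0$ satisfies
\[
(\E_{\mathbb P}f)^2\le\frac{66D}\kappa\,\E_0f^2 .
\]
\end{prop}
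\begin{proof}
See Appendix~\ref{app:ld}.
\end{proof}

For example, fix $\rho$ and take $m\approx n^{0.1}$ and $p\approx n^{0.4}$. Almost all rows can be matched by Proposition~\ref{prop:ml}, yet polynomials of degree $4m$ cannot detect the dependence. For fixed $\rho$, Li~\cite{li} proved a bound of this kind in the range $D^4=o(p/m)$. Related calculations for $m=p$ appear in~\cite{li,nsx}, and detection is the subject of~\cite{gwx}. We include Proposition~\ref{prop:ld} to explain the role of $\kappa$, and claim no priority for it. It is evidence of hardness and not a proof, since general forms of the low-degree conjecture are false~\cite{mao}.

\section{Conclusion}\label{sec:conc}

We have shown that two Gaussian databases with an unknown admissible covariance can be matched in polynomial time, without seeds, at the same first-order thresholds as when the covariance is known. In particular, shuffled multivariate regression with an arbitrary permutation is tractable at constant SNR, provided that $\|\mb B\|_F^2$ is of order $\sqrt{pm}$.

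The result has limits. The exponent $K$ is large, so the algorithm is not practical as it stands. The analysis requires $p+m\le4^{-K}n$, and the sharp constants are attained only for bounded $L$. We have not determined the best running time when $\kappa$ grows with $n$. Non-Gaussian attributes, and rows that have no partner, are also left for future work.

\begin{thebibliography}{99}
\bibitem{ns} A.~Narayanan and V.~Shmatikov, ``Robust de-anonymization of large sparse datasets,'' in \emph{Proc. IEEE Symp. Security and Privacy}, 2008.
\bibitem{cmk} D.~Cullina, P.~Mittal, and N.~Kiyavash, ``Fundamental limits of database alignment,'' in \emph{Proc. ISIT}, 2018.
\bibitem{sge} F.~Shirani, S.~Garg, and E.~Erkip, ``A concentration of measure approach to database de-anonymization,'' in \emph{Proc. ISIT}, 2019.
\bibitem{dck} O.~E. Dai, D.~Cullina, and N.~Kiyavash, ``Database alignment with Gaussian features,'' in \emph{Proc. AISTATS}, 2019, arXiv:1903.01422.
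\bibitem{knw} D.~Kunisky and J.~Niles-Weed, ``Strong recovery of geometric planted matchings,'' in \emph{Proc. SODA}, 2022.
\bibitem{be} S.~Bakirtas and E.~Erkip, ``Database matching under noisy synchronization errors,'' arXiv:2301.06796, 2023.
\bibitem{pwc} A.~Pananjady, M.~J. Wainwright, and T.~A. Courtade, ``Linear regression with shuffled data: Statistical and computational limits of permutation recovery,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018.
\bibitem{lwx} L.~Lufkin, Y.~Wu, and J.~Xu, ``Sharp information-theoretic thresholds for shuffled linear regression,'' arXiv:2402.09693, 2024.
\bibitem{zsl} H.~Zhang, M.~Slawski, and P.~Li, ``The benefits of diversity: Permutation recovery in unlabeled sensing from multiple measurement vectors,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022.
\bibitem{pwc2} A.~Pananjady, M.~J. Wainwright, and T.~A. Courtade, ``Denoising linear models with permuted data,'' in \emph{Proc. ISIT}, 2017, arXiv:1704.07461.
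\bibitem{sbl} M.~Slawski, E.~Ben-David, and P.~Li, ``Two-stage approach to multivariate linear regression with sparsely mismatched data,'' \emph{J. Mach. Learn. Res.}, vol.~21, 2020.
\bibitem{zl} H.~Zhang and P.~Li, ``Optimal estimator for linear regression with shuffled labels,'' arXiv:2310.01326, 2023.
\bibitem{ls} H.~Liu and A.~Scaglione, ``Shuffled linear regression via spectral matching,'' arXiv:2410.00078, 2024.
\bibitem{li} Z.~Li, ``A computational transition for detecting multivariate shuffled linear regression by low-degree polynomials,'' arXiv preprint, 2025.
\bibitem{gwx} S.~Gong, Y.~Wu, and J.~Xu, ``The broken-sample problem revisited II: Detecting hidden linear dependencies,'' arXiv:2611.29186, 2026.
\bibitem{wwxy} H.~Wang, Y.~Wu, J.~Xu, and I.~Yolou, ``Random graph matching in geometric models: The case of complete graphs,'' in \emph{Proc. COLT}, 2022.
\bibitem{nsx} X.~Niu, T.~Schramm, and J.~Xu, ``High-dimensional Procrustes matching via tree counts,'' arXiv:2607.08538, 2026.
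\bibitem{hjll} D.~Huang, A.~Jiao, S.~Li, and Z.~Li, ``Graph matching in random geometric graphs I: Efficient algorithms,'' arXiv:2610.16675, 2026.
\bibitem{dl} J.~Ding and Z.~Li, ``A polynomial time iterative algorithm for matching Gaussian matrices with non-vanishing correlation,'' \emph{Found. Comput. Math.}, 2025.
\bibitem{feizi} S.~Feizi, G.~Quon, M.~Recamonde-Mendoza, M.~M\'edard, M.~Kellis, and A.~Jadbabaie, ``Spectral alignment of graphs,'' \emph{IEEE Trans. Netw. Sci. Eng.}, vol.~7, 2020.
\bibitem{pisier86} G.~Pisier, ``Probabilistic methods in the geometry of Banach spaces,'' in \emph{Probability and Analysis}, Lecture Notes in Math., vol.~1206, 1986.
\bibitem{ht} U.~Haagerup and S.~Thorbj{\o}rnsen, ``Random matrices and $K$-theory for exact $C^*$-algebras,'' \emph{Doc. Math.}, vol.~4, 1999.
\bibitem{pisier14} G.~Pisier, ``Random matrices and subexponential operator spaces,'' \emph{Israel J. Math.}, vol.~203, 2014, arXiv:1212.2053.
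\bibitem{blm} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration Inequalities}. Oxford Univ. Press, 2013.
\bibitem{vershynin} R.~Vershynin, ``Introduction to the non-asymptotic analysis of random matrices,'' in \emph{Compressed Sensing}. Cambridge Univ. Press, 2012.
\bibitem{mao} S.~Mao, ``The polynomial-time low-degree conjecture is false,'' arXiv:2607.20318, 2026.
\bibitem{cm} B.~Collins and S.~Matsumoto, ``On some properties of orthogonal Weingarten functions,'' \emph{J. Math. Phys.}, vol.~50, 2009.
\bibitem{zj} P.~Zinn-Justin, ``Jucys--Murphy elements and Weingarten matrices,'' \emph{Lett. Math. Phys.}, vol.~91, 2010.
\end{thebibliography}

\appendices

\section{Proof of Lemma~\ref{lem:est}}\label{app:est}

The seeds are $(x_s,y_s)$ for $s\in[K]$, and they are independent of the other $N$ pairs. Put
\[
\delta=3e^{-\theta^2K/8}.
\]
By~\eqref{eq:par}, $\delta\le1$. Also $d/n\le4^{-K}\le\sqrt\delta$. The constants $K,L,\delta$ stay fixed as $n\to\infty$. We will show that w.h.p.
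\begin{equation}\label{eq:goal}
\|\T-\mathcal P_{\mb C}\|\le c_2L^2\sqrt K\,\delta^{1/4}d .
\end{equation}

\subsection{The law of the labels}
Let $t_x=\tr\Sig_x^2$ and $t_y=\tr\Sig_y^2$. These lie in $[p/L^2,pL^2]$ and $[m/L^2,mL^2]$, respectively. Given the seeds, the $2K$ numbers $\langle x_s,x_i\rangle/\sqrt{t_x}$ and $\langle y_s,y_i\rangle/\sqrt{t_y}$ are centered and jointly Gaussian. Their covariances are
\[
\frac{x_s^\top\Sig_xx_{s'}}{t_x},\qquad\frac{y_s^\top\Sig_yy_{s'}}{t_y},\qquad\frac{x_s^\top\mb Cy_{s'}}{\sqrt{t_xt_y}} .
\]
As functions of the seeds, all of these have variance $O(1/\min\{p,m\})$. Their means vanish for $s\ne s'$. For $s=s'$ the means are $1$, $1$ and
\[
r=\frac{\|\mb C\|_F^2}{\sqrt{t_xt_y}}\ge\frac{2L^{-4}\MI}{L^2\sqrt{pm}}\ge2\theta ,
\]
by Lemma~\ref{lem:adm}. Gaussian orthant probabilities are uniformly continuous on the compact set of covariance matrices with diagonal in $[1/2,2]$. So the conditional law of $(a_i,b_i)$ is within total variation $o_P(1)$ of the law of $K$ independent pairs of uniform signs with correlation $\frac2\pi\arcsin r\ge\theta$.

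Under the latter law, Hoeffding's inequality gives $\Pr(|\langle a,b_i\rangle|\ge\theta K/2)\le2e^{-\theta^2K/8}$ for each fixed $a$, and $\Pr(\langle a_i,b_i\rangle<\theta K/2)\le e^{-\theta^2K/8}$. Thus w.h.p.\ the seeds are such that, conditionally on them and for all $a$ and $b$,
\begin{equation}\label{eq:good}
\Pr(\Lambda(a,b_i)\ne0)\le\delta,\qquad\Pr(\Lambda(a_i,b)\ne0)\le\delta,\qquad\E\Lambda(a_i,b_i)\ge1-\delta .
\end{equation}
From now on we condition on such seeds. All estimates are uniform over them.

\subsection{Separating the labels from the rest}
Let $\F$ be generated by the inner products $\langle x_s,x_i\rangle$ and $\langle y_s,y_i\rangle$ for $s\le K<i$. Write
\[
(x_i,y_i)=(\mu_i,\nu_i)+(g_i,h_i),\qquad(\mu_i,\nu_i)=\E[(x_i,y_i)\mid\F].
\]
The labels are $\F$-measurable. The residuals $(g_i,h_i)$ are i.i.d.\ $N(0,\Sig')$ and independent of $\F$. The vector $(\mu_i,\nu_i)$ is a linear function of $(x_i,y_i)$. Its covariance $\Sig-\Sig'$ has rank at most $2K$ and norm at most $L$, and $0\preceq\Sig'\preceq\Sig$. Denoting the blocks of $\Sig'$ by $\Sig'_x,\Sig'_y,\mb C'$, we get
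\begin{equation}\label{eq:small}
\E|(\mu_i,\nu_i)|^2\le2KL,\qquad\E|(\mu_i,\nu_i)|^4\le12K^2L^2,\qquad\|\mb C-\mb C'\|_F\le L\sqrt{2K}.
\end{equation}
Replacing $(x_i,y_i)$ by its negative preserves its law and negates $a_i,b_i,\mu_i,\nu_i$.

\subsection{The conditional mean}
Let $\boldsymbol\xi_i=\mu_i\mu_i^\top+\Sig'_x$ and $\boldsymbol\omega_j=\nu_j\nu_j^\top+\Sig'_y$. Distinct pairs are independent given $\F$, so
\begin{equation}\label{eq:mean}
N\,\E[\T\mid\F]=\sum_{i,j}\Lambda(a_i,b_j)\,\boldsymbol\xi_i\otimes\boldsymbol\omega_j+\sum_i\Lambda(a_i,b_i)\,\mathcal D_i ,
\end{equation}
where $\mathcal D_i=\E[x_ix_i^\top\otimes y_iy_i^\top\mid\F]-\boldsymbol\xi_i\otimes\boldsymbol\omega_i$.

Let $\chi_a$ take the value $1$ at $a$, the value $-1$ at $-a$, and $0$ elsewhere. Since $\Lambda$ is odd in each argument, the first sum in~\eqref{eq:mean} equals
\[
\frac14\sum_{a,b}\Lambda(a,b)\Big(\sum_i\chi_a(a_i)\boldsymbol\xi_i\Big)\otimes\Big(\sum_j\chi_b(b_j)\boldsymbol\omega_j\Big).
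\]
By the sign symmetry, $\chi_a(a_i)$ and $\chi_a(a_i)\mu_i\mu_i^\top$ are centered. By~\eqref{eq:small}, the sum of the latter over $i$ has mean square Frobenius norm $O(N)$. Hence each factor above has operator norm $O_P(\sqrt N)$, and the first sum in~\eqref{eq:mean} has norm $O_P(N)$.

For the second sum, Wick's formula gives
\begin{align*}
\mathcal D_i(\mb R)={}&\langle\mb C',\mb R\rangle\mb C'+\mb C'\mb R^\top\mb C'+\langle\mb C',\mb R\rangle\mu_i\nu_i^\top+(\mu_i^\top\mb R\nu_i)\mb C'\\
&+\mu_i\nu_i^\top\mb R^\top\mb C'+\mb C'\mb R^\top\mu_i\nu_i^\top .
\end{align*}
Both $\mb C$ and $\mb C'$ have operator norm at most $L$ and Frobenius norm at most $L\sqrt d$. Therefore
\[
\|\mathcal D_i-\mathcal P_{\mb C'}\|\le L^2+4L\sqrt d\,|\mu_i||\nu_i|,\qquad\|\mathcal P_{\mb C'}-\mathcal P_{\mb C}\|=O(\sqrt d).
\]
By~\eqref{eq:good} and Chebyshev's inequality, $N^{-1}\sum_i\Lambda(a_i,b_i)$ lies in $[1-\delta-o_P(1),\,1]$. Since $\|\mathcal P_{\mb C}\|\le L^2d$ and $d\to\infty$, we conclude that
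\begin{equation}\label{eq:meanb}
\|\E[\T\mid\F]-\mathcal P_{\mb C}\|\le\delta L^2d+o_P(d).
\end{equation}

\subsection{The fluctuation}
Let $\mb F_a=\sum_b\Lambda(a,b)\mb H^Y_b$ and $\mb F'_b=\sum_a\Lambda(a,b)\mb H^X_a$. Then
\[
N\T=\sum_a\mb H^X_a\otimes\mb F_a=\sum_b\mb F'_b\otimes\mb H^Y_b .
\]
Fix $q\ge1$. The bounds below hold for all $n$ larger than a threshold that may depend on $q$, but the constant $c$ does not depend on $q$.

The matrix $\mb F_a=\sum_j\Lambda(a,b_j)y_jy_j^\top$ is centered, by the sign symmetry. Apply Lemma~\ref{lem:cov} with~\eqref{eq:good}, take a union bound over the $2^K$ labels, and integrate the tail. Using $d\le\sqrt\delta\,n$ and $d\to\infty$, we get
\begin{equation}\label{eq:F}
\Big\|\max_a\|\mb F_a\|\Big\|_{2q}\le cL\delta^{1/4}\sqrt{Nd}.
\end{equation}
Next, $\E\mb H^X_a=N\,\E[\mathbf 1_{a_i=a}(\mu_i\mu_i^\top+\Sig'_x)]$, so~\eqref{eq:small} gives $\sum_a\|\E\mb H^X_a\|\le(2K+1)LN$. By Lemma~\ref{lem:cov} with $\delta=1$, each $\mb H^X_a$ deviates from its mean by at most $cL\sqrt{Nd}$ in $\|\cdot\|_q$. As $2^K\sqrt d\le\sqrt n$,
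\begin{equation}\label{eq:H}
\Big\|\sum_a\|\mb H^X_a\|\Big\|_q\le cKLN .
\end{equation}
The same bounds hold for $\mb F'_b$ and $\mb H^Y_b$.

Given $\F$, the operator $N\T$ is a polynomial in the Gaussian residuals. Let $(g'_i,h'_i)$ be an independent copy of them. The derivative of $N\T$ in this direction is
\begin{equation}\label{eq:der}
\sum_a(\mb U_a+\mb U_a^\top)\otimes\mb F_a+\sum_b\mb F'_b\otimes(\mb V_b+\mb V_b^\top),
\end{equation}
where $\mb U_a=\sum_{i:a_i=a}x_ig_i'^\top$ and $\mb V_b=\sum_{j:b_j=b}y_jh_j'^\top$. The matrices $\mb F_a$ are symmetric, so the first sum has norm at most $2\|\sum_a\mb U_a\otimes\mb F_a\|$.

Condition on $\mb X$ and $\mb Y$. The $\mb U_a$ are then independent centered Gaussian matrices, because they involve disjoint sets of rows. The covariance of $\mb U_a$ is $\mb H^X_a\otimes\Sig'_x\preceq L\|\mb H^X_a\|\,\mb I$. Let $\Gam_a$ be independent standard Gaussian $p\times p$ matrices. Then $(L\|\mb H^X_a\|)^{1/2}\Gam_a$ is distributed as $\mb U_a$ plus an independent centered Gaussian matrix. By Jensen's inequality and Lemma~\ref{lem:ht}, the conditional $q$-norm of $\sum_a\mb U_a\otimes\mb F_a$ is at most
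\[
c\sqrt L\,\Big(\sum_a\|\mb H^X_a\|\Big)^{1/2}\max_a\|\mb F_a\|\;\big(\sqrt p+\sqrt{\ln m}+\sqrt q\big).
\]
The last factor is at most $3\sqrt d$ for large $n$. By the Cauchy--Schwarz inequality, \eqref{eq:F} and~\eqref{eq:H}, the unconditional $q$-norm is at most $cL^2\sqrt K\,\delta^{1/4}Nd$.

The second sum in~\eqref{eq:der} obeys the same bound. Applying Lemma~\ref{lem:pisier} conditionally on $\F$, and then averaging, gives
\[
\|\T-\E[\T\mid\F]\|_q\le cL^2\sqrt K\,\delta^{1/4}d .
\]
By Markov's inequality, the norm exceeds twice this value with probability at most $2^{-q}$ for large $n$. Since $q$ is arbitrary and $c$ does not depend on it, this probability tends to zero. Together with~\eqref{eq:meanb}, this proves~\eqref{eq:goal}.

\subsection{The top eigenvector}
Let $e=\|\T-\mathcal P_{\mb C}\|$. By Weyl's inequality, the largest eigenvalue of $\T$ is at least $-e$, and all the others lie in $[-e,e]$. So $\|\T-\mathcal P_{\hat{\mb C}}\|\le e$, and $\|\mathcal P_{\hat{\mb C}}-\mathcal P_{\mb C}\|\le2e$. For any vectors $u$ and $v$,
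\[
|u-v|^2|u+v|^2\le2\big(|u|^4+|v|^4-2\langle u,v\rangle^2\big)=2\|uu^\top-vv^\top\|_F^2\le4\|uu^\top-vv^\top\|^2 .
\]
Therefore
\[
\min_\pm\|\hat{\mb C}\pm\mb C\|_F^2\le4e\le4c_2L^2\sqrt K\,\delta^{1/4}d .
\]
By~\eqref{eq:par}, $\delta^{1/4}\le2(\theta\eta/L)^{c_1/32}$ and $\sqrt K\le\sqrt{2c_1}\,(L/(\theta\eta))^{3/2}$. So the right side is at most $\eta^2d$ when $c_1$ is large enough. \qed

\section{Proof of Lemma~\ref{lem:ver}}\label{app:ver}

Define
\[
\ell_{\mb S}(x,y)=\ln\frac{\varphi_{\mb S}(x,y)}{\varphi_{\Sig_x}(x)\varphi_{\Sig_y}(y)} .
\]
The denominator uses the true marginals. Hence $\LL(\mb S,\pi)-\sum_i\ell_{\mb S}(x_i,y_{\pi(i)})$ depends on neither $\mb S$ nor $\pi$. Put $T=\ln|\mathcal N|+2n$. We prove three bounds.

\emph{Matching pairs.} For $F\subseteq[n]$, we have $\E\exp\sum_{i\in F}(\ell_{\mb S}-\ell_{\Sig})(x_i,y_i)=1$. By Markov's inequality and a union bound, except with probability $|\mathcal N|2^ne^{-T}\le e^{-n}$,
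\begin{equation}\label{eq:v1}
\sum_{i\in F}\ell_{\mb S}(x_i,y_i)\le\sum_{i\in F}\ell_{\Sig}(x_i,y_i)+T\qquad\text{for all }F\text{ and }\mb S\in\mathcal N .
\end{equation}

\emph{Non-matching pairs.} Call a set $\mathcal M$ of ordered pairs $(i,j)$ \emph{disjoint} if the $2|\mathcal M|$ indices in it are distinct. The rows involved are then independent, so $\E\exp\sum_{(i,j)\in\mathcal M}\ell_{\mb S}(x_i,y_j)=1$. Moreover, $\sum_{\mathcal M}n^{-|\mathcal M|}\le(1+1/n)^{n^2}\le e^n$. Thus, except with probability $e^{-n}$,
\begin{equation}\label{eq:v2}
\sum_{(i,j)\in\mathcal M}\ell_{\mb S}(x_i,y_j)\le|\mathcal M|\ln n+T\qquad\text{for all disjoint }\mathcal M\text{ and }\mb S\in\mathcal N .
\end{equation}

\emph{Concentration.} In canonical coordinates, $\ell_{\Sig}(x_i,y_i)=\MI+\frac12\sum_l\rho_l(\gamma_l^2-\gamma_l'^2)$ with independent standard Gaussians $\gamma_l,\gamma'_l$. Its variance is $\sum_l\rho_l^2\le2\MI$. By Markov's inequality, except with probability $\sqrt2\,\MI^{-1/4}$,
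\begin{equation}\label{eq:v3}
\sum_i|\ell_{\Sig}(x_i,y_i)-\MI|\le n\MI^{3/4}.
\end{equation}

Now take any $\pi$, and let $F$ be its set of fixed points. The pairs $(i,\pi(i))$ with $i\notin F$ form cycles, so they can be split into three disjoint sets. By~\eqref{eq:v1} and~\eqref{eq:v2},
\[
\sum_i\ell_{\mb S}(x_i,y_{\pi(i)})\le\sum_{i\in F}\ell_{\Sig}(x_i,y_i)+k(\pi)\ln n+4T .
\]
By~\eqref{eq:v3}, $\sum_{i\notin F}\ell_{\Sig}(x_i,y_i)\ge k(\pi)\MI-n\MI^{3/4}$. Subtracting $\sum_i\ell_{\Sig}(x_i,y_i)$ from both sides of the last display gives the claim. \qed

\section{Proof of Proposition~\ref{prop:ld}}\label{app:ld}

Given $\Perm$ and $\mb Q$, the databases are standard Gaussian vectors in $\R^n\otimes\R^p$ and $\R^n\otimes\R^m$, with cross-covariance $\rho\,\Perm^\top\otimes\mb Q$. Expand $f$ in products of normalized Hermite polynomials of $\mb X$ and of $\mb Y$. Such a product has zero mean under $\mathbb P$ unless its two degrees are equal. When both equal $j$, the means are the entries, in orthonormal bases, of
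\[
\mb T_j=\rho^j\,\E(\Perm^\top\otimes\mb Q)^{\otimes j}:\ \mathrm{Sym}^j(\R^n\otimes\R^m)\to\mathrm{Sym}^j(\R^n\otimes\R^p).
\]
Since $-\mb Q$ has the law of $\mb Q$, we have $\mb T_j=0$ for odd $j$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:adv}
(\E_{\mathbb P}f)^2\le\E_0f^2\sum_{1\le k\le D/4}\mathrm{rank}(\mb T_{2k})\,\|\mb T_{2k}\|^2 .
\end{equation}

\emph{The rank.} Identify symmetric tensors with homogeneous polynomials in $\mb X$. The range of $\mb T_{2k}$ consists of polynomials invariant under row permutations and under $O(p)$. By the first fundamental theorem for the orthogonal group, these are spanned by permutation-orbit sums of degree-$k$ monomials in the variables $\langle x_i,x_{i'}\rangle$. Every orbit contains a monomial whose indices lie in $[2k]$, and these indices give at most $3k^2$ variables. Hence
\[
\mathrm{rank}(\mb T_{2k})\le\binom{3k^2+k}k\le(11k)^k .
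\]

\emph{The norm.} We have $\|\mb T_{2k}\|\le\rho^{2k}\|\E\mb Q^{\otimes2k}\|$. The operator $\E\mb Q^{\otimes2k}$ is the inclusion $(\R^m)^{\otimes2k}\subseteq(\R^p)^{\otimes2k}$ followed by the orthogonal projection onto the $O(p)$-invariant tensors. These tensors are spanned by the pairing tensors, one for each perfect matching of $[2k]$. The adjoint of the inclusion maps each pairing tensor in dimension $p$ to the same pairing tensor in dimension $m$. If $\mb G_r$ is the Gram matrix of the pairing tensors in dimension $r$, then
\[
\|\E\mb Q^{\otimes2k}\|^2=\sup_{t:\ t^\top\mb G_pt>0}\frac{t^\top\mb G_mt}{t^\top\mb G_pt}.
\]
By~\cite{cm,zj}, the matrices $\mb G_r$ have common orthogonal eigenspaces indexed by the partitions $\lambda$ of $k$, with eigenvalues
\[
\prod_{(i,j)\in\lambda}(r+2j-i-1).
\]
If $\lambda$ has more than $m$ rows, the eigenvalue of $\mb G_m$ is zero. Otherwise all factors are positive, and each factor for $r=m$ is at most $(m+2k)/(p+2k)$ times the one for $r=p$. As $k\le m$, it follows that $\|\E\mb Q^{\otimes2k}\|^2\le(3m/p)^k$.

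Finally, $\MI\ge m\rho^2/2$ gives $\rho^4m/p\le4/\kappa$. The $k$-th term of the sum in~\eqref{eq:adv} is therefore at most $(132k/\kappa)^k\le(33D/\kappa)^k$. Since $33D/\kappa\le1/2$, the sum is at most $66D/\kappa$. \qed

\end{document}
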